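\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supP}{\sup_{P\in\Pcal}}
\newcommand{\oP}{\overline o_{\Pcal}}

\title{A short proof of the distribution-uniform\\ Marcinkiewicz--Zygmund strong law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Waudby-Smith, Larsson, and Ramdas proved that, for $0<q<2$, the Marcinkiewicz--Zygmund strong law holds uniformly over a family of distributions exactly when the $q^{\text{th}}$ moment is uniformly integrable over that family. We prove both directions of this theorem, for every $q$ and from first principles. Sufficiency follows from one boundary-crossing estimate and one explicit integral, and necessity from counting the integers in an interval. The argument uses no three-series theorem, Kronecker lemma, or de la Vall\'ee Poussin criterion, and it assumes no earlier law of large numbers or maximal inequality. A few more lines give the companion law for non-identically distributed variables.
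\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Prompted by a question of Wald, Chung \cite{chung} showed in 1951 that Kolmogorov's strong law of large numbers (SLLN) can hold at a common speed over a whole family of distributions. In the centered form given by Ruf, Larsson, Koolen, and Ramdas \cite{rlkr}, his result reads as follows.

\begin{theorem*}[Chung's uniform strong law]
Let $X,X_1,X_2,\dots$ be independent and identically distributed (i.i.d.) and integrable under every $P$ in a family $\Pcal$. If $|X-\EE_PX|$ is uniformly integrable over $\Pcal$, then for each $\eps>0$,
\[
\lim_{m\to\infty}\supP P\left(\sup_{n\ge m}\Big|\frac1n\sum_{k=1}^n(X_k-\EE_PX)\Big|\ge\eps\right)=0 .
\]
\end{theorem*}

Waudby-Smith, Larsson, and Ramdas \cite{wlr} extended this in three directions.
\begin{enumerate}[(i)]
\item For $1<q<2$, a uniformly integrable $q^{\text{th}}$ central moment allows $1/n$ to be replaced by the normalization $1/n^{1/q}$ of Marcinkiewicz and Zygmund \cite{mz}.
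\item For $0<q<1$, the same holds without centering.
\item For every $0<q<2$, the uniform integrability condition is also necessary.
\end{enumerate}
Their proof follows the classical route through the convergence of a weighted random series. To make that route uniform, they develop two three-series theorems, a stochastic Kronecker lemma, and a refinement of the de la Vall\'ee Poussin criterion. Four further lemmas verify the series conditions, and the case $q=1$ is taken from Chung.

We give a direct proof of (i)--(iii) that includes Chung's theorem. The main point is to prove that one series is \emph{small}, so that no random series has to be shown to converge. To control the partial sums after time $m$, we use the boundary
\[
b_k=(k\vee m)^{1/q},
\]
which is frozen up to time $m$, and we use the same $b_k$ as the only truncation level. The $k^{\text{th}}$ increment $Y_k$ then adds at most $\EE_P[1\wedge|Y_k/b_k|^p]$ to the crossing probability, with $p=1$ or $p=2$, and this accounts for small and large jumps together. The sum of these terms is bounded by an integral with a closed form, which uniform integrability sends to zero.

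\begin{remark}[On other proofs]\label{rem:other}
We know of two other routes to (i). Nguyen and Pham \cite{np} prove a weak-type maximal inequality for $1\le q<2$ under pairwise independence alone, and it is noted in \cite{wlr} that (i) can be derived from their work. Ruf and Waudby-Smith \cite{rw} deduce (i) from concentration inequalities. For $q=1$ they can use the line-crossing inequality of \cite{rlkr}. That inequality is proved by splitting the increments, applying the Dubins--Savage inequality to the bounded part, and applying Kolmogorov's inequality to a weighted series built from the rest. For general $q\in[1,2)$ they develop replacements for it. Both routes give information that the theorem does not need, namely a weaker independence assumption in \cite{np} and an exponentially small leading term in \cite{rw}. Their inequalities are stated for $q\ge1$, and \cite{rw} refers to \cite{wlr} for necessity. The proof below has no separate bounded part, no weighted random series, and no free truncation parameter.
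\end{remark}

\begin{remark}[On the origin of the ingredients]\label{rem:credit}
Truncation at $k^{1/q}$ goes back to Kolmogorov and to \cite{mz}. Lemma~\ref{lem:crossing}(b) is a truncated form of the inequality of H\'ajek and R\'enyi \cite{hr}, proved by a stopping argument in the manner of Chow \cite{chow}. Weights that are constant up to time $m$ are already implicit in \cite{hr}, and Szynal \cite{szynal} gives another moment-free version of that inequality. For necessity we use the classical observation that one large increment forces a large partial sum, as does \cite{wlr}. A direct count replaces the criterion of Hu and Zhou \cite{hz} used there. Our contribution is the arrangement that reduces the whole theorem to Proposition~\ref{prop:main}, together with the short proof of that proposition.
\end{remark}

\subsection{Notation and conventions}

\begin{itemize}
\item We write $a\wedge b$ for the minimum and $a\vee b$ for the maximum. The indices $j,k,m,n$ are positive integers. Expectations of nonnegative variables may be infinite, and $e^{-\infty}=0$.
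\item As in \cite{wlr}, $Z_n=\oP(1)$ means that $\lim_{m\to\infty}\supP P(\sup_{n\ge m}|Z_n|\ge\eps)=0$ for every $\eps>0$.
\item In the i.i.d.\ setting we fix $0<q<2$. If $q<1$, let $\mu(P;q)=0$ and $p=1$. If $q\ge1$, let $\mu(P;q)=\EE_PX$, which is assumed finite, and $p=2$. In both cases $r:=p/q>1$.
\item Under $P$, put $Y:=X-\mu(P;q)$, $Y_k:=X_k-\mu(P;q)$, and $S_n:=Y_1+\dots+Y_n$, and let
\[
W:=|Y|^q,\qquad U_P(L):=\EE_P\big[W\one\{W>L\}\big],\qquad M_m:=\sup_{n\ge m}\frac{|S_n|}{n^{1/q}} .
\]
\end{itemize}

\subsection{Outline and summary of contributions}

\begin{itemize}
\item Section~\ref{sec:slln} states the theorem and derives it from two explicit bounds for a single distribution (Proposition~\ref{prop:main}). It also states the law for non-identically distributed variables.
\item Section~\ref{sec:crossing} proves the only lemma we need.
\item Section~\ref{sec:details} proves the two bounds and the non-identically distributed law.
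\end{itemize}

\section{Distribution-uniform strong laws}\label{sec:slln}

The following is the main theorem of \cite{wlr}.

\begin{theorem}[$\Pcal$-uniform Marcinkiewicz--Zygmund SLLN]\label{thm:main}
Let $0<q<2$, and let $X,X_1,X_2,\dots$ be i.i.d.\ under every $P\in\Pcal$. Consider the uniform integrability condition
\begin{equation}\label{eq:ui}
\lim_{L\to\infty}\supP\EE_P\Big[|X-\mu(P;q)|^q\,\one\{|X-\mu(P;q)|^q>L\}\Big]=0 .
\end{equation}
\begin{enumerate}[(i)]
\item If $1\le q<2$ and \eqref{eq:ui} holds, then $n^{-1/q}\sum_{k=1}^n(X_k-\EE_PX)=\oP(1)$.
\item If $0<q<1$ and \eqref{eq:ui} holds, then $n^{-1/q}\sum_{k=1}^nX_k=\oP(1)$.
\item If \eqref{eq:ui} fails, then $n^{-1/q}\sum_{k=1}^n(X_k-\mu(P;q))\ne\oP(1)$.
\end{enumerate}
\end{theorem}

In our notation, the theorem says that $\supP U_P(L)\to0$ if and only if $\supP P(M_m\ge\eps)\to0$ for all $\eps>0$. We obtain the two directions from the following two bounds.

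\begin{proposition}[Upper and lower bounds for one distribution]\label{prop:main}
For every $P$ and every $m$,
\begin{align}
P(M_m>2)&\le\frac r{r-1}\,D_P(m),\qquad\text{where}\quad D_P(m):=\EE_P\left[W\Big(1\wedge\frac Wm\Big)^{r-1}\right],\label{eq:upper}\\
P(M_m>1/2)&\ge1-\exp\big(-U_P(2m+2)/2\big).\label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:main}]
Suppose that \eqref{eq:ui} holds. Distinguishing $W>L$ from $W\le L$ gives
\[
D_P(m)\le U_P(L)+L^r/m^{r-1}.
\]
Take the supremum over $P$, let $m\to\infty$, and then let $L\to\infty$. By \eqref{eq:upper}, $\supP P(M_m>2)\to0$. Multiplying all the variables by $3/\eps$ preserves \eqref{eq:ui} and multiplies $M_m$ by $3/\eps$, so we also have $\supP P(M_m\ge\eps)\to0$. This proves (i) and (ii).

Suppose that \eqref{eq:ui} fails. Since $U_P$ is nonincreasing, there is an $\eta>0$ with $\supP U_P(L)>\eta$ for all $L$. By \eqref{eq:lower}, $\supP P(M_m>1/2)\ge1-e^{-\eta/2}$ for all $m$. This proves (iii).
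\end{proof}

The same method gives the second strong law of \cite{wlr}, which we prove in Section~\ref{sec:noniid}.

\begin{theorem}[$\Pcal$-uniform SLLN for non-identically distributed variables]\label{thm:noniid}
Let $1\le q\le2$, let $0<a_1\le a_2\le\cdots$ tend to infinity, and let $X_1,X_2,\dots$ be independent and integrable under every $P\in\Pcal$. Put $v_k(P):=\EE_P|X_k-\EE_PX_k|^q/a_k^q$, and assume that
\[
\supP\sum_{k\ge1}v_k(P)<\infty\qquad\text{and}\qquad\lim_{j\to\infty}\supP\sum_{k>j}v_k(P)=0 .
\]
Then $a_n^{-1}\sum_{k=1}^n(X_k-\EE_PX_k)=\oP(1)$.
\end{theorem}

\section{A boundary-crossing inequality without moment assumptions}\label{sec:crossing}

From here on we work under one distribution $P$ at a time and write $\EE$ for $\EE_P$.

\begin{lemma}[Crossing a nondecreasing boundary]\label{lem:crossing}
Let $Y_1,Y_2,\dots$ be independent real random variables with partial sums $S_n$, and let $0<b_1\le b_2\le\cdots$. Put $T_k:=Y_k\one\{|Y_k|\le b_k\}$ and $c_n:=\sum_{k\le n}\EE T_k$. Then
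\begin{enumerate}[(a)]
\item $P(\exists n:|S_n|\ge b_n)\le\sum_{k\ge1}\EE\big[1\wedge|Y_k/b_k|\big]$,
\item $P(\exists n:|S_n-c_n|\ge b_n)\le\sum_{k\ge1}\EE\big[1\wedge|Y_k/b_k|^2\big]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $|S_n|\ge b_n$, then $\sum_{k\le n}|Y_k/b_k|\ge1$, and therefore $\sum_{k\ge1}(1\wedge|Y_k/b_k|)\ge1$. Apply Markov's inequality.

(b) Let $R_n:=S_n-c_n$ and $V_n:=1\wedge(R_n/b_n)^2$, with $R_0=V_0=0$. Let $\tau$ be the first $n$ with $V_n=1$, so that the event in (b) is $\{\tau<\infty\}$. We have
\[
V_n\le\frac{(R_{n-1}+T_n-\EE T_n)^2}{b_n^2}+\one\{|Y_n|>b_n\},
\]
because the first term equals $(R_n/b_n)^2$ when $|Y_n|\le b_n$, and the second equals $1$ otherwise. On the event $\{\tau\ge n\}$, which is determined by $Y_1,\dots,Y_{n-1}$, the cap is inactive at time $n-1$, so $R_{n-1}^2/b_n^2\le V_{n-1}$. Since $T_n-\EE T_n$ is centered and independent of $Y_1,\dots,Y_{n-1}$, the cross term in the square has mean zero on this event. Hence
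\[
\EE\big[(V_n-V_{n-1})\one\{\tau\ge n\}\big]\le\frac{\EE T_n^2}{b_n^2}+P(|Y_n|>b_n)=\EE\big[1\wedge|Y_n/b_n|^2\big].
\]
Summed over $n\le N$, the left side telescopes to $\EE V_{\tau\wedge N}$, which is at least $P(\tau\le N)$. Let $N\to\infty$.
\end{proof}

\section{Proof details for Proposition~\ref*{prop:main} and Theorem~\ref*{thm:noniid}}\label{sec:details}

\subsection{Proof details for Proposition~\ref*{prop:main}}\label{sec:iid}

\begin{proof}[Proof of the upper bound \eqref{eq:upper}]
Take $b_k:=(k\vee m)^{1/q}$. If $M_m>2$, then $|S_n|>2b_n$ for some $n$. The quantity $1\wedge|Y/b_k|^p$ equals $W^r(k\vee m\vee W)^{-r}$, which is nonincreasing in $k$. Also, $\int_0^\infty(t\vee a)^{-r}\,dt=\frac r{r-1}a^{1-r}$ for $a>0$. Therefore
\begin{equation}\label{eq:integral}
\sum_{k\ge1}\EE\big[1\wedge|Y_k/b_k|^p\big]\le\EE\int_0^\infty\frac{W^r\,dt}{(t\vee m\vee W)^r}=\frac r{r-1}\,\EE\left[\frac{W^r}{(m\vee W)^{r-1}}\right]=\frac r{r-1}\,D_P(m).
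\end{equation}
For $q<1$, Lemma~\ref{lem:crossing}(a) and \eqref{eq:integral} give \eqref{eq:upper}.

Now let $q\ge1$. We may assume that $U_P(m)\le1/2$. Otherwise \eqref{eq:upper} is trivial, because $D_P(m)\ge U_P(m)$ and $\frac r{r-1}=\frac2{2-q}\ge2$. On $\{|Y|>b_k\}=\{W>k\vee m\}$ we have $|Y|=W\cdot W^{1/q-1}\le Wk^{1/q-1}$. Since $\EE Y=0$, it follows that
\[
|c_n|\le\sum_{k\le n}\EE\big[|Y|\one\{|Y|>b_k\}\big]\le U_P(m)\sum_{k\le n}k^{1/q-1}\le U_P(m)\,q\,n^{1/q}\le b_n .
\]
Thus $|S_n|>2b_n$ implies $|S_n-c_n|>b_n$, and Lemma~\ref{lem:crossing}(b) and \eqref{eq:integral} give \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of the lower bound \eqref{eq:lower}]
If $M_m\le1/2$, then $|Y_k|\le|S_k|+|S_{k-1}|\le k^{1/q}$ for every $k>m$. By independence and $1-x\le e^{-x}$,
\[
P(M_m\le1/2)\le\prod_{k>m}\big(1-P(W>k)\big)\le\exp\big(-\EE\,\#\{k:m<k<W\}\big).
\]
The number of integers strictly between $m$ and $W$ is at least $W-m-1$, which exceeds $W/2$ when $W>2m+2$. Its expectation is therefore at least $U_P(2m+2)/2$.
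\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof details for Theorem~\ref*{thm:noniid}}\label{sec:noniid}

\begin{proof}
Apply Lemma~\ref{lem:crossing}(b) with $Y_k:=X_k-\EE X_k$ and $b_k:=a_k\vee a_m$, and put $\Delta_P(m):=\sum_{k\ge1}\EE|Y_k/b_k|^q$. As $1\le q\le2$, both $1\wedge x^2$ and $|x|\one\{|x|>1\}$ are at most $|x|^q$. The first fact bounds the series in the lemma by $\Delta_P(m)$. The second, together with $\EE Y_k=0$, gives $|c_n|\le b_n\Delta_P(m)$. Hence, for every $j$,
\[
P\Big(\sup_{n\ge m}\frac{|S_n|}{a_n}>2\Big)\le\Delta_P(m)\le\Big(\frac{a_j}{a_m}\Big)^q\sum_{k\le j}v_k(P)+\sum_{k>j}v_k(P),
\]
where the first inequality is trivial if $\Delta_P(m)>1$. Take the supremum over $P$, let $m\to\infty$, and then let $j\to\infty$. The hypotheses are unchanged when all the variables are multiplied by $3/\eps$, which gives the result for every $\eps>0$.
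\end{proof}

\section{Summary \& discussion}

Both directions of the distribution-uniform Marcinkiewicz--Zygmund law reduce to Proposition~\ref{prop:main}. Its proof uses Markov's inequality, a telescoping sum stopped at the first crossing, and a comparison of sums with integrals. The value $q=1$ needs no separate treatment, because the truncated means only have to stay within the boundary and do not have to form a convergent weighted series.

The argument also shows where each hypothesis enters. Part (ii) does not use independence, and part (iii) holds for any choice of centering constants. The proof of Theorem~\ref{thm:main} applies unchanged in a separable Hilbert space, with norms in place of absolute values.

Taking $m=1$ in \eqref{eq:upper} and rescaling gives, for $1\le q<2$ and $\lambda>0$,
\[
P\Big(\sup_{n\ge1}\frac{|S_n|}{n^{1/q}}>\lambda\Big)\le\frac{2^{q+1}}{2-q}\cdot\frac{\EE|Y|^q}{\lambda^q}.
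\]
This is the inequality of \cite{np} in the mutually independent case, with an explicit constant. Our argument does not recover their extension to pairwise independence, nor the exponential decay in $m$ that \cite{rw} obtains for bounded variables.

\end{document}
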